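\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round,semicolon]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Pf}{\mathbb P_{[0,T]}}
\newcommand{\Pb}{\mathbb P^{\mathrm{rev}}_{[0,T]}}
\newcommand{\mH}{\mathcal H}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
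\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\FC}{\mathcal{FC}_b^\infty}
\newcommand{\KL}[2]{D_{\mathrm{KL}}\bigl(#1\,\big\|\,#2\bigr)}
\newcommand{\epr}{\mathrm{epr}}
\newcommand{\Frev}{F_{\mathrm{rev}}}
\newcommand{\Firr}{F_{\mathrm{irr}}}
\newcommand{\md}{\mathop{}\!\mathrm{d}}
\newcommand{\me}{\mathrm{e}}

\title{A Short Proof of the Entropy Production Formula\\ for Hilbert-Space Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Zhao and Zhu on entropy production for stationary diffusions on separable Hilbert spaces, under its original hypotheses.
For the lower bound we insert into the variational formula for relative entropy a path functional whose time reversal is exactly the logarithm of a stochastic exponential.
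The Riesz representation theorem identifies the resulting bound with the Cameron--Martin energy of the irreversible drift and supplies the optimal noise control.
The matching upper bound follows from the same variational formula and Jensen's inequality.
The argument works on a fixed time interval and does not use the Markov property, a short-time expansion, or the martingale property of the unstopped Girsanov exponential.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A random system in a steady state may look different when its history is played backwards, although its distribution at each instant stays the same.
In stochastic thermodynamics this difference is the signature of dissipation, and it is measured by relative entropy on path space \citep{JiangQianQian2004,Seifert2012}.
If $\Pf$ is the law of a stationary process on $[0,T]$ and $\Pb$ is the law of the same process run backwards, the entropy production rate (EPR) is
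\begin{equation}\label{eq:epr}
    \epr\coloneqq\lim_{T\to+\infty}\frac1T\KL{\Pf}{\Pb}.
\end{equation}

Our subject is the value of \eqref{eq:epr} for a stationary solution, with invariant measure $\mu$, of
\begin{equation}\label{eq:forward}
    \md X_t=F(X_t)\md t+B(X_t)\md W_t
\end{equation}
on a separable Hilbert space $\mH$.
The covariance $a=BB^*$ is allowed to depend on the state and to have a kernel.
Integration by parts against $\mu$ splits the drift as $F=\Frev+\Firr$, and the size of the irreversible part relative to the noise is
\begin{equation}\label{eq:g}
    g(x)\coloneqq
    \begin{cases}
        \norm{a(x)^{-1/2}\Firr(x)},&\Firr(x)\in\Ran\bigl(a(x)^{1/2}\bigr),\\
        +\infty,&\text{otherwise},
    \end{cases}
\end{equation}
where $a(x)^{-1/2}$ selects the preimage of least norm.

In finite dimensions the formula $\epr=2\int g^2\md\mu$ is proved by \citet[Chapter~4]{JiangQianQian2004} for elliptic diffusions and by \citet{DaCostaPavliotis2023} for degenerate ones.
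The Hilbert-space result is the main theorem of \citet[Theorem~3.9]{LiZhaoZhu2026}.
It states that $\epr=+\infty$ if the energy $\int g^2\md\mu$ is infinite.
If the energy is finite, the reversed process solves the equation with drift $\bar F=\Frev-\Firr$, and $B$ and one of $F,\bar F$ are Lipschitz on bounded sets, then the two path laws are equivalent and the formula holds.

The original proof of the lower bound starts from the theorem that the path-space entropy of a stationary Markov process is linear in $T$.
It passes to the law of $(X_0,X_\delta)$, expands a two-point test function as $\delta\to0$, and optimizes by approximating measurable selections.
For the upper bound it constructs a measurable control by spectral calculus.
It then shows, using an infinite-dimensional Yamada--Watanabe theorem, that the Girsanov exponential of this control is a true martingale, and it computes the entropy separately for the two Lipschitz hypotheses.

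We prove the same theorem without these steps.
The main observation is that time reversal turns a right-endpoint Riemann sum into minus a left-endpoint sum.
Hence, for a cylinder vector field $V$, the functional
\[
    \Phi_V(\omega)=\lim\sum_i\ip{V(\omega_{t_i})}{\omega_{t_i}-\omega_{t_{i-1}}}
    +\int_0^T\Bigl(\ip FV-\tfrac12\norm{B^*V}^2\Bigr)(\omega_t)\md t,
\]
evaluated on the reversed path, is the logarithm of a stochastic exponential of the \emph{forward} noise.
This gives $\int\me^{\Phi_V}\md\Pb\le1$ with no knowledge of the reversed dynamics.
The relative entropy is therefore at least the forward mean of $\Phi_V$, which is an explicit quadratic function of $V$.
Maximizing it by the Riesz theorem yields both the lower bound and the control.
For the upper bound we truncate the equation and pass to the limit in an inequality, so that no limiting change of measure has to be justified.

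The closest earlier work is that of \citet{LiZhaoZhu2026}.
The statement and the framework are theirs, as are the quadratic dual expression for $g^2$ and the use of cylinder fields to build tests for the entropy.
The combination of the variational formula, exponential supermartingales and the Riesz theorem comes from the approach of \citet{Leonard2012} to Girsanov theory.
There the reference measure is a known semimartingale law, whereas in our lower bound it is $\Pb$, on which nothing is assumed.
The exchange of forward and backward integrals under reversal is classical \citep{LyonsZheng1988}.
In the physics literature, exponential martingales are linked to fluctuation relations by \citet{ChetriteGupta2011}, and the finite-dimensional EPR is obtained by optimizing over currents by \citet{Otsubo2020} and \citet{VanVu2020}.
The entropy--energy inequality behind the upper bound, and its proof by localization, are also known in other settings: see \citet{Follmer1985}, \citet{BoueDupuis1998}, \citet[Theorem~A.2]{BKS2020} and \citet[Lemma~4.4]{Lacker2023}.
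We prove the version we need.
Our contribution is the exact test $\Phi_V$ and the short route to the theorem that it opens.
Other infinite-dimensional EPR formulas, under different hypotheses, are given by \citet{DuanZhangZimmer2026} and \citet{Fan2026}.

Section~\ref{sec:framework} lists the assumptions and the textbook facts that we use.
Section~\ref{sec:bounds} proves the two bounds and ends with the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:consequences} derives the density of the reversed law as a consequence, and Section~\ref{sec:conclusion} comments on the role of the hypotheses.

\section{The Hilbert-space EPR framework}\label{sec:framework}

Assumptions~\ref{asm:stationary}--\ref{asm:reversed} below are those of \citet{LiZhaoZhu2026}, with the same numbering.

\subsection{Stationary diffusions and their path laws}

The spaces $\mH$ and $\mU$ are real separable Hilbert spaces, whose inner products and norms we write without subscripts.
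The maps $F\colon\mH\to\mH$ and $B\colon\mH\to\mathcal L_2(\mU,\mH)$ are Borel, where $\mathcal L_2$ stands for the Hilbert--Schmidt operators, and $a\coloneqq BB^*$.
A weak solution of \eqref{eq:forward} consists of a filtered probability space satisfying the usual conditions, a cylindrical Wiener process $W$ on $\mU$, and a continuous adapted process $X$.
It is required that $\norm{F(X_t)}+\norm{B(X_t)}_{\mathcal L_2}^2$ be almost surely integrable on bounded time intervals and that the integrated equation hold in $\mH$.

\begin{assumption}\label{asm:stationary}
The process $(X_t)_{t\ge0}$ is a weak solution of \eqref{eq:forward} and a stationary time-homogeneous Markov process with marginal law $\mu$.
\end{assumption}

For $T>0$, let $\Pf$ be the law of $X$ on $C([0,T];\mH)$.
Let $\Pb$ be the law of $\rr X$, where $(\rr\omega)_t\coloneqq\omega_{T-t}$.
Since $\rr$ is a measurable involution that exchanges the two laws,
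\begin{equation}\label{eq:symmetry}
    \KL{\Pf}{\Pb}=\KL{\Pb}{\Pf}.
\end{equation}

Let $\FC$ consist of the functions $x\mapsto\phi(\ip x{h_1},\dots,\ip x{h_m})$, where $h_j\in\mH$ and $\phi$ is smooth and bounded together with all its derivatives.
For $f\in\FC$ put $Lf\coloneqq\ip F{Df}+\frac12\Tr(aD^2f)$.

\begin{assumption}\label{asm:integrability}
For every $f\in\FC$, the function $Lf$ is $\mu$-integrable.
\end{assumption}

The character $\chi=\me^{\mathrm i\ip{\cdot}{h}}$ satisfies $\bar\chi L\chi=\mathrm i\ip Fh-\frac12\norm{B^*h}^2$.
Assumption~\ref{asm:integrability} therefore gives
\begin{equation}\label{eq:integrability}
    \ip Fh\in L^1(\mu),\qquad B^*h\in L^2(\mu;\mU),\qquad\forall h\in\mH.
\end{equation}

\subsection{Drift decomposition and the reversed equation}

\begin{assumption}\label{asm:divergence}
For some Borel map $d\colon\mH\to\mH$ and all $h\in\mH$, we have $\ip dh\in L^1(\mu)$ and
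\begin{equation}\label{eq:ibp}
    \int_\mH\ip{ah}{Df}\md\mu=-\int_\mH\ip dh f\md\mu,\qquad\forall f\in\FC.
\end{equation}
\end{assumption}

Set
\[
    \Frev\coloneqq d/2,\qquad\Firr\coloneqq F-d/2,\qquad\bar F\coloneqq F-2\Firr,
\]
and define $g$ by \eqref{eq:g}.
The last assumption enters only in the upper bound.

\begin{assumption}\label{asm:reversed}
For every $T>0$, the measure $\Pb$ is the law of a weak solution of
\begin{equation}\label{eq:reversed}
    \md\bar X_t=\bar F(\bar X_t)\md t+B(\bar X_t)\md\bar W_t .
\end{equation}
\end{assumption}

\subsection{Classical tools}

We rely on the following four facts.

\begin{itemize}
\item[(F1)] \emph{Variational formula} \citep[e.g.][Proposition~3.1]{Leonard2012}.
For probability measures $P,Q$ on the same space,
\[
    \KL PQ=\sup\Bigl\{\int\Phi\md P-\log\int\me^\Phi\md Q:\ \Phi\text{ bounded and measurable}\Bigr\}.
\]
By truncation and dominated convergence, $\int\Phi\md P\le\KL PQ$ whenever $\Phi\in L^1(P)$ and $\int\me^\Phi\md Q\le1$.

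\item[(F2)] \emph{Real It\^o calculus} \citep[Chapter~IV]{RevuzYor1999}.
Let $\xi,\eta$ be continuous real semimartingales and $t_i=iT/n$.
As $n\to\infty$, in probability,
\[
    \sum_{i=1}^n\xi_{t_{i-1}}(\eta_{t_i}-\eta_{t_{i-1}})\to\int_0^T\xi\md\eta,
    \qquad
    \sum_{i=1}^n\xi_{t_i}(\eta_{t_i}-\eta_{t_{i-1}})\to\int_0^T\xi\md\eta+[\xi,\eta]_T.
\]
A continuous local martingale $M$ with $M_0=0$ satisfies $\E\exp(M_T-\frac12[M]_T)\le1$.

\item[(F3)] \emph{Girsanov's theorem for bounded energy} \citep[Chapter~10]{DaPratoZabczyk2014}.
Let $v$ be a predictable $\mU$-valued process with $\int_0^T\norm{v_t}^2\md t$ bounded by a constant, and put
\[
    Z(v)\coloneqq\exp\Bigl(-\int_0^T\ip{v_t}{\md W_t}-\frac12\int_0^T\norm{v_t}^2\md t\Bigr).
\]
Then $Z(v)\Prob$ is a probability measure, equivalent to $\Prob$ and equal to it on $\mathcal F_0$, under which $W+\int_0^\cdot v_t\md t$ is a cylindrical Wiener process on $[0,T]$.

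\item[(F4)] \emph{Equations with bounded, globally Lipschitz coefficients.}
Such an equation has a solution for any given Wiener process and any $\mathcal F_0$-measurable initial value, and the law of the solution is determined by the initial law.
A process with the same initial value that satisfies the same equation up to a stopping time agrees with the solution up to that time.
These are the usual consequences of Picard iteration and Gronwall's inequality \citep[cf.][Chapter~7]{DaPratoZabczyk2014}.
\end{itemize}

\section{Entropy bounds and the finite-energy identity}\label{sec:bounds}

Let $\mV$ be the vector space of cylinder fields $V=\sum_{j=1}^mf_jh_j$, with $f_j\in\FC$ and $h_j\in\mH$.
By \eqref{eq:integrability} and Assumption~\ref{asm:divergence}, the quantity
\[
    \mQ(V)\coloneqq\int_\mH\Bigl(2\ip{\Firr}V-\tfrac12\norm{B^*V}^2\Bigr)\md\mu,\qquad V\in\mV,
\]
is finite.
We first write the energy both as a supremum over fields and as a minimum over controls.
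Each field will give a lower bound for the entropy, and each control an upper bound.

\begin{lemma}\label{lem:duality}
Under Assumptions~\ref{asm:stationary}--\ref{asm:divergence}, the function $g$ is Borel and, with $\min\emptyset=+\infty$,
\begin{equation}\label{eq:duality}
    \sup_{V\in\mV}\mQ(V)=2\int_\mH g^2\md\mu
    =\min\Bigl\{\frac12\int_\mH\norm u^2\md\mu:\ u\in L^2(\mu;\mU),\ Bu=2\Firr\ \ \mu\text{-a.e.}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
If $\ell$ is a linear functional on a real vector space and $A$ is a linear map from that space into a Hilbert space, then
\begin{equation}\label{eq:riesz}
    \sup_y\bigl\{\ell(y)-\tfrac12\norm{Ay}^2\bigr\}=\min\bigl\{\tfrac12\norm z^2:\ \ell=\ip z{A\,\cdot\,}\bigr\}.
\end{equation}
Indeed, ``$\le$'' is Young's inequality.
If the supremum $s$ is finite, scaling $y$ gives $\ell(y)^2\le2s\norm{Ay}^2$.
The Riesz theorem on $\overline{\Ran A}$ then provides an admissible $z$ with $\norm z^2\le2s$.

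Fix $x\in\mH$ and apply \eqref{eq:riesz} to $\ell=2\ip{\Firr(x)}{\cdot}$, with $A=a(x)^{1/2}$ and with $A=B(x)^*$.
Since $\norm{a(x)^{1/2}h}=\norm{B(x)^*h}$, we get
\begin{equation}\label{eq:pointwise}
    \sup_{h\in\mH}\bigl\{2\ip{\Firr(x)}h-\tfrac12\norm{B(x)^*h}^2\bigr\}=2g(x)^2=\min\bigl\{\tfrac12\norm z^2:\ B(x)z=2\Firr(x)\bigr\}.
\end{equation}
The supremum can be restricted to a countable dense set, so $g$ is Borel.
Integration gives $\mQ(V)\le2\int g^2\md\mu\le\frac12\int\norm u^2\md\mu$ for all $V$ and $u$ as in \eqref{eq:duality}.

It remains to see that the outer terms of \eqref{eq:duality} are equal.
This is \eqref{eq:riesz} on $\mV$, with $\ell(V)=2\int\ip{\Firr}V\md\mu$ and $AV=B^*V\in L^2(\mu;\mU)$, once we check that the constraints agree.
The constraint $\ell=\ip u{A\,\cdot\,}$ reads
\[
    \int_\mH f\,\ip{Bu-2\Firr}h\md\mu=0,\qquad\forall f\in\FC,\ h\in\mH.
\]
A finite signed measure on $\mH$ is determined by its Fourier transform, so this says that $\ip{Bu-2\Firr}h=0$ $\mu$-a.e.\ for each $h$.
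By separability, it is equivalent to $Bu=2\Firr$ $\mu$-a.e.
\end{proof}

\subsection{A lower bound on every time interval}

\begin{theorem}\label{thm:lower}
Under Assumptions~\ref{asm:stationary}--\ref{asm:divergence}, for every $T>0$,
\[
    \KL{\Pf}{\Pb}\ge2T\int_\mH g^2\md\mu.
\]
\end{theorem}

\begin{proof}
Fix $V=\sum_jf_jh_j\in\mV$, and put
\[
    M_t\coloneqq\int_0^t\ip{(B^*V)(X_s)}{\md W_s},\qquad
    \gamma\coloneqq\sum_j\ip{B^*h_j}{B^*Df_j}=\sum_j\ip{ah_j}{Df_j}.
\]
By \eqref{eq:integrability} and stationarity, $M$ is a square-integrable martingale and $\gamma\in L^1(\mu)$.
By It\^o's formula, each $f_j(X)$ is a continuous semimartingale and $\sum_j[f_j(X),\ip X{h_j}]_T=\int_0^T\gamma(X_t)\md t$.

With $t_i=iT/n$, define
\[
    S_n(\omega)\coloneqq\sum_{i=1}^n\ip{V(\omega_{t_i})}{\omega_{t_i}-\omega_{t_{i-1}}},
    \qquad\text{so that}\qquad
    S_n(\rr\omega)=-\sum_{i=1}^n\ip{V(\omega_{t_{i-1}})}{\omega_{t_i}-\omega_{t_{i-1}}}.
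\]
Apply (F2) to the pairs $\xi=f_j(X)$, $\eta=\ip X{h_j}$.
Along a deterministic subsequence $(n_k)$ we obtain, almost surely,
\[
    S_{n_k}(X)\to M_T+\int_0^T\bigl(\ip FV+\gamma\bigr)(X_t)\md t,\qquad
    S_{n_k}(\rr X)\to-M_T-\int_0^T\ip FV(X_t)\md t.
\]
Define a Borel function on $C([0,T];\mH)$ by
\[
    \Phi_V(\omega)\coloneqq\lim_{k\to\infty}S_{n_k}(\omega)+\int_0^T\Bigl(\ip FV-\tfrac12\norm{B^*V}^2\Bigr)(\omega_t)\md t
\]
where the limit exists in $\R$ and the integral converges absolutely, and by $\Phi_V\coloneqq0$ elsewhere.
The time integral is unchanged by $\rr$, so almost surely
\begin{align}
    \Phi_V(\rr X)&=-M_T-\tfrac12[M]_T,\label{eq:backward-value}\\
    \Phi_V(X)&=M_T+\int_0^T\Bigl(2\ip FV+\gamma-\tfrac12\norm{B^*V}^2\Bigr)(X_t)\md t.\label{eq:forward-value}
\end{align}
The right-hand side of \eqref{eq:forward-value} is integrable, and $\int\gamma\md\mu=-\int\ip dV\md\mu$ by \eqref{eq:ibp}.
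Using (F2) in \eqref{eq:backward-value}, and stationarity together with $2F-d=2\Firr$ in \eqref{eq:forward-value}, we find
\begin{equation}\label{eq:test}
    \int\me^{\Phi_V}\md\Pb\le1,\qquad\int\Phi_V\md\Pf=T\mQ(V).
\end{equation}
Thus $\KL{\Pf}{\Pb}\ge T\mQ(V)$ by (F1).
Take the supremum over $V$ and use Lemma~\ref{lem:duality}.
\end{proof}

\subsection{The matching upper bound}

The next lemma involves neither stationarity nor time reversal.

\begin{lemma}\label{lem:control}
Let $G\colon\mH\to\mH$ and $B\colon\mH\to\mathcal L_2(\mU,\mH)$ be Lipschitz on bounded sets.
Let $Y$ and $\widehat Y$ be weak solutions on $[0,T]$, possibly on different spaces and with the same initial law, of
\[
    \md Y_t=\bigl(G(Y_t)+B(Y_t)v_t\bigr)\md t+B(Y_t)\md W_t,\qquad
    \md\widehat Y_t=G(\widehat Y_t)\md t+B(\widehat Y_t)\md\widehat W_t,
\]
where $v$ is predictable and $K\coloneqq\frac12\E\int_0^T\norm{v_t}^2\md t<+\infty$.
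Then $\KL{\Law(Y)}{\Law(\widehat Y)}\le K$.
\end{lemma}

\begin{proof}
Let $\pi_n$ be the nearest-point projection of $\mH$ onto the ball $\{\norm x\le n\}$.
The maps $G_n\coloneqq G\circ\pi_n$ and $B_n\coloneqq B\circ\pi_n$ are bounded and globally Lipschitz.
Put
\[
    \tau_n\coloneqq T\wedge\inf\Bigl\{t:\ \norm{Y_t}+\int_0^t\norm{v_s}^2\md s\ge n\Bigr\},\qquad
    v^n_t\coloneqq v_t\mathbf 1_{\{t\le\tau_n\}}.
\]
By (F3), $W^n\coloneqq W+\int_0^\cdot v^n_t\md t$ is a cylindrical Wiener process under $Z(v^n)\Prob$.
Up to time $\tau_n$, the process $Y$ satisfies the equation with coefficients $(G_n,B_n)$ driven by $W^n$.

Let $Y^n$ solve that equation on all of $[0,T]$, starting from $Y_0$.
Let $\widehat Y^n$ solve the equation with the same coefficients, driven by $\widehat W$ and starting from $\widehat Y_0$.
By (F4), the law of $Y^n$ under $Z(v^n)\Prob$ is the law of $\widehat Y^n$.
For a bounded Borel function $\Phi$ on path space, Jensen's inequality therefore gives
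\begin{equation}\label{eq:jensen}
    \log\E\,\me^{\Phi(\widehat Y^n)}=\log\E\bigl[Z(v^n)\me^{\Phi(Y^n)}\bigr]
    \ge\E\,\Phi(Y^n)+\E\log Z(v^n)\ge\E\,\Phi(Y^n)-K,
\end{equation}
where all expectations are taken under the original measures.
Also by (F4), we have $Y^n=Y$ on $\{\tau_n=T\}$ and $\widehat Y^n=\widehat Y$ on $\{\sup_{t\le T}\norm{\widehat Y_t}<n\}$, almost surely.
Under the original measures the probabilities of these events tend to one, because the paths are continuous and $K<+\infty$.
Letting $n\to\infty$ in \eqref{eq:jensen} gives $\E\,\Phi(Y)-\log\E\,\me^{\Phi(\widehat Y)}\le K$, and (F1) concludes the proof.
\end{proof}

We can now prove the main theorem, which is Theorem~3.9 of \citet{LiZhaoZhu2026}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{asm:stationary}--\ref{asm:divergence} hold.
\begin{itemize}
\item[\textup{(i)}] If $\int_\mH g^2\md\mu=+\infty$, then $\KL{\Pf}{\Pb}=+\infty$ for every $T>0$, and so $\epr=+\infty$.
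\item[\textup{(ii)}] Suppose that $\int_\mH g^2\md\mu<+\infty$ and that Assumption~\ref{asm:reversed} holds.
Suppose also that $B$ is Lipschitz on bounded sets, and that so is $F$ or $\bar F$.
Then, for every $T>0$,
\[
    \Pf\sim\Pb\qquad\text{and}\qquad\epr=\frac1T\KL{\Pf}{\Pb}=2\int_\mH g^2\md\mu<+\infty.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:lower} gives (i) and the lower bound in (ii).
In case (ii), Lemma~\ref{lem:duality} provides a Borel map $u$ with $F=\bar F+Bu$ $\mu$-a.e.\ and $\frac12\int\norm u^2\md\mu=2\int g^2\md\mu$.
Both $X_t$ and $\bar X_t$ have law $\mu$ for every $t$, so the identity $F=\bar F+Bu$ holds along either process for almost every $t$, almost surely.
Apply Lemma~\ref{lem:control} with
\[
    (G,\widehat Y,Y,v)=\bigl(F,X,\bar X,-u(\bar X)\bigr)
    \qquad\text{or}\qquad
    (G,\widehat Y,Y,v)=\bigl(\bar F,\bar X,X,u(X)\bigr),
\]
according to which drift is Lipschitz on bounded sets.
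In both cases $K=2T\int g^2\md\mu$, so this number bounds one side of \eqref{eq:symmetry}, and hence both.
This proves the identity.
Since both relative entropies are finite, each path law is absolutely continuous with respect to the other.
\end{proof}

\section{Consequences}\label{sec:consequences}

The proof of Theorem~\ref{thm:main} is complete and does not depend on this section.
We show here that the Girsanov density, which the proof avoided, can be recovered afterwards.
Assume that the energy is finite, and let $u$ be the minimizer in \eqref{eq:duality}.
By \eqref{eq:pointwise}, $u(x)$ is the least-norm solution of $B(x)z=2\Firr(x)$ for $\mu$-a.e.\ $x$.
Put
\[
    Z_t\coloneqq\exp\Bigl(-\int_0^t\ip{u(X_s)}{\md W_s}-\frac12\int_0^t\norm{u(X_s)}^2\md s\Bigr).
\]

\begin{proposition}\label{prop:density}
Under the hypotheses of Theorem~\ref{thm:main}\textup{(ii)}, we have $(\md\Pb/\md\Pf)(X)=Z_T$ almost surely, for every $T>0$.
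In particular $\E Z_T=1$, so $(Z_t)_{t\ge0}$ is a true martingale.
\end{proposition}

\begin{proof}
Let $(V_k)$ be a maximizing sequence in \eqref{eq:duality}.
Since $\mQ(V)=\frac12\int(\norm u^2-\norm{u-B^*V}^2)\md\mu$, we have $B^*V_k\to u$ in $L^2(\mu;\mU)$.
By \eqref{eq:backward-value} and the It\^o isometry, $\Phi_{V_k}(\rr X)\to\log Z_T$ in probability.

Write $\rho\coloneqq\md\Pf/\md\Pb$ and $\zeta_k\coloneqq\Phi_{V_k}-\log\rho$.
By \eqref{eq:test} and Theorem~\ref{thm:main},
\[
    0\le\int\bigl(\me^{\zeta_k}-1-\zeta_k\bigr)\md\Pf\le\KL{\Pf}{\Pb}-T\mQ(V_k)\to0.
\]
Hence $\zeta_k\to0$ in measure under $\Pf$, and so under the equivalent measure $\Pb$.
It follows that $Z_T=\rho(\rr X)$.
Finally, $\rho\circ\rr=\md\Pb/\md\Pf$ because $\rr$ exchanges the two laws.
\end{proof}

\begin{remark}
\citet[Lemma~3.6]{LiZhaoZhu2026} also obtain the conclusion of Theorem~\ref{thm:main}(ii) when the Lipschitz condition is replaced by two hypotheses: $Z$ is a true martingale, and \eqref{eq:reversed} has uniqueness in law from $\mu$.
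The present argument covers this variant without truncation.
By Girsanov's theorem and uniqueness, $X$ has law $\Pb$ under $Z_T\Prob$.
The Jensen step \eqref{eq:jensen} then reads
\[
    \log\int\me^\Phi\md\Pb=\log\E\bigl[Z_T\me^{\Phi(X)}\bigr]\ge\int\Phi\md\Pf-2T\int_\mH g^2\md\mu,
\]
and we conclude by (F1), \eqref{eq:symmetry} and Theorem~\ref{thm:lower}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The two halves of the entropy production formula correspond to the two sides of the Hilbert-space duality \eqref{eq:duality}.
Cylinder fields give lower bounds through the functionals $\Phi_V$, noise controls give upper bounds through Jensen's inequality, and the Riesz theorem shows that the bounds meet.

The proof uses Assumption~\ref{asm:stationary} only through the equation and the fact that every $X_t$ has law $\mu$.
Theorems~\ref{thm:lower} and~\ref{thm:main} therefore hold for any weak solution with constant one-time marginals, whether or not it is Markov.
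Assumption~\ref{asm:reversed} is a hypothesis of the equality here, as it is in the original theorem.
Criteria for verifying it are a separate question, studied in \citet[Section~4]{LiZhaoZhu2026} and not treated here.

\end{document}
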